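\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\let\Im\relax
\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\diag}{diag}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\msc}{m_{\mathrm{sc}}}
\newcommand{\rhosc}{\rho_{\mathrm{sc}}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\bu}{\bar{\mathfrak{u}}}
\newcommand{\sB}{\mathscr{B}}

\title{\bf A barrier proof of edge homogenization\\ for Dyson Brownian motion}
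\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the homogenization theorem of Landon and Xian for two coupled Dyson Brownian motions with generalized Wigner initial data. We obtain their error bound for all indices and all times in $(0,1)$.

The proof applies the maximum principle once, at the first time that the error touches an explicit barrier. It has no induction on scales, no short-range approximation of the dynamics and no auxiliary flow, and it treats the bulk and the edge together. The only estimate imported from random matrix theory is eigenvalue rigidity.
\end{abstract}

\tableofcontents

\section{Introduction}

Dyson Brownian motion (DBM) \cite{Dyson} is the system
\begin{equation}\label{eqn:dbm}
\dd x_i=\sqrt{\frac{2}{N\beta}}\,\dd B_i+\Big(\frac1N\sum_{j\ne i}\frac{1}{x_i-x_j}-\frac{x_i}{2}\Big)\dd t,\qquad x_1\ge\dots\ge x_N,
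\end{equation}
where the $B_i$ are independent standard Brownian motions, independent of the initial data. When two solutions are driven by the same $B_i$, their difference solves a nonlocal parabolic equation with random and singular coefficients. A homogenization theorem replaces these coefficients by deterministic ones. It thereby compares a general spectrum with a Gaussian one, eigenvalue by eigenvalue.

The coupling and the first such theorem are due to Bourgade, Erd\H{o}s, Yau and Yin \cite{BEYY}. Landon, Sosoe and Yau \cite{LSY} treated short times and general initial data. Bourgade \cite{Bourgade} obtained the error $N^{-2+\eps}t^{-1}$ in the bulk. Landon and Xian \cite{LX} extended his estimate to the whole spectrum and used it to quantify edge universality.

The proofs in \cite{Bourgade,LX} are inductions in which each step slightly improves an exponent. A step involves a short-range approximation of the equation, a finite speed of propagation estimate, and an auxiliary flow started from flattened and averaged data. In \cite{LX} the parameters are chosen differently in two regimes of indices, and the bulk is taken from \cite{Bourgade}. The purpose of this paper is to show that the final estimate can be proved directly. We do not use any result of \cite{Bourgade} or \cite{LX}, although we use several of their ideas, as detailed in Section \ref{sec:lit}.

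\subsection{Homogenization throughout the spectrum}

\begin{defn}[Generalized Wigner matrices]\label{def:wigner}
Let $H$ be an $N\times N$ real symmetric $(\beta=1)$ or complex Hermitian $(\beta=2)$ matrix whose entries $(H_{ij})_{i\le j}$ are independent and centered. It is a generalized Wigner matrix if, for a constant $C$, all $i,j$ and all $r>0$,
\[
\sum_{l}\ee|H_{lj}|^2=1,\qquad C^{-1}\le N\ee|H_{ij}|^2\le C,\qquad \pp\big[\sqrt N|H_{ij}|>r\big]\le C\e^{-r^{1/C}} .
\]
For $\beta=2$, each off-diagonal entry must also have independent real and imaginary parts and satisfy $\ee H_{ij}^2=0$.
\end{defn}

Put $\rho(y):=\sqrt{(4-y^2)_+}$. The semicircle density is $\rhosc:=\rho/(2\pi)$, and its Stieltjes transform is $\msc(z)=(-z+\sqrt{z^2-4})/2$. Define the quantiles $\gamma_k$, and the characteristics $\gamma_k^t$ issued from them, by
\begin{equation}\label{eqn:char}
\int_{\gamma_k}^2\rhosc(y)\,\dd y=\frac{k-1/2}{N},\qquad \rho_k:=\rho(\gamma_k),\qquad \gamma_k^t:=\gamma_k\cosh(t/2)+\ii\rho_k\sinh(t/2).
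\end{equation}
For two solutions $\lambda(t)$ and $\mu(t)$ of \eqref{eqn:dbm}, the homogenized function is
\begin{equation}\label{eqn:bu}
\bu_k(t):=\frac{1}{N\Im\msc(\gamma_k^t)}\Im\sum_{j=1}^N\frac{\lambda_j(0)-\mu_j(0)}{\gamma_j-\gamma_k^t}.
\end{equation}
The following is the main theorem of \cite{LX}, where it is Theorem 1.2.

\begin{thm}\label{thm:main}
Let $\beta\in\{1,2\}$. Let $\lambda(t)$ and $\mu(t)$ solve \eqref{eqn:dbm} with the same Brownian motions, starting from the spectra of two generalized Wigner matrices of class $\beta$. For all $\eps,D>0$ and all large $N$, with probability at least $1-N^{-D}$,
\begin{equation}\label{eqn:main}
\big|\lambda_k(t)-\mu_k(t)-\e^{-t/2}\bu_k(t)\big|\le\frac{N^\eps}{N^2t\rho_k(t+\rho_k)^2}\qquad\text{for all }1\le k\le N,\ t\in(0,1).
\end{equation}
\end{thm}

\subsubsection{Discussion of methodology}

After interpolating between $\lambda$ and $\mu$, one has to compare $\bu$ with the solution of
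\[
\partial_t\fu_i=\sum_{j\neq i}c_{ij}(\fu_j-\fu_i),\qquad c_{ij}=\frac{1}{N(x_i-x_j)^2}.
\]
We take a barrier $A_k(t)$ which is essentially the right side of \eqref{eqn:main}, and consider the first time at which $|\fu_k-\bu_k|=A_k$ for some $k$. Before that time the optimal bound is available at every index. We deduce from it that a local average of $\fu$, on a scale just above the eigenvalue spacing, obeys a strictly better bound. The equation pulls a maximum towards this average, so the contact cannot occur. Two points require an argument.

The first is that $c_{ij}$ is unbounded. Since $\bu_j+A_j$ depends on $j$, a neighbor that nearly collides with $x_k$ could lift $\fu_k$ through the barrier. We show that on each side of $x_k$ there is a gap which stays open for a short time, and we maximize over the particles between the two gaps. At the maximizer, the interactions inside this cluster have a favorable sign and the others are bounded. This observation takes the place of the localization scheme of \cite{Bourgade,LX}.

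The second point was identified in \cite{LX}. Near the edge, $\partial_t\bu_k$ is too large to be an error term and has to cancel against the long-range part of the equation. We estimate the difference of these two terms as a single quantity. Along a characteristic, the large term in its drift is a small multiple of the quantity itself, and so it can be absorbed. As a result, we do not need the limiting equation satisfied by $\bu$.

\subsection{Related literature}\label{sec:lit}

The interpolation between the two flows comes from \cite{LSY}. The observable \eqref{eqn:f}, its stochastic advection equation (Lemma \ref{lem:ito}) and the positivity argument for Lemma \ref{lem:apriori} are due to Bourgade \cite{Bourgade}; we include their proofs. See \cite{HL} for an earlier use of characteristics for DBM. Comparing $c_{ij}$ with a Poisson kernel at a maximum is an idea of Bourgade and Yau \cite{BY}, and it is used in both \cite{Bourgade} and \cite{LX}. Subtracting the time-dependent constant $\bu_k(t)$ from the whole vector $\fu$ is an idea of \cite{LX}. First-contact arguments and quantitative maximum principles are familiar for critical nonlocal equations, as in \cite{KNV,CV}. A different treatment of the singular coefficients, by De Giorgi's method, is in \cite{EY}.

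More recently, Chen and Li \cite{CL} adapted one induction step of \cite{Bourgade,LX} to initial data that are rigid only up to a small power of $N$. The applications of Theorem \ref{thm:main} to edge universality are in \cite{LX}, and we do not revisit them.

\section{Preliminaries}

\subsection{Notation}

We may assume $\eps<1$, and we set
\[
\varphi:=N^{\eps/200},\qquad \T:=N^{-1}\mathbb Z\cap(0,2].
\]
Throughout, $N$ is large. The constants $c,C>0$ and those implicit in $\lesssim$, $\asymp$ and $\OO$ are absolute. A family of events holds \emph{with overwhelming probability} if, for every $D$ and all large $N$, each of them has probability at least $1-N^{-D}$. We use the scales
\begin{equation}\label{eqn:scales}
h_k:=\frac1{N\rho_k},\qquad \tau_k:=\frac1{N\rho_k^2},\qquad d_k(t):=t(t+\rho_k),\qquad L_k(t):=\frac{t}{Nd_k(t)^2}.
\end{equation}
The first two are the spacing and the relaxation time near $\gamma_k$. The last two are the length on which $\bu(t)$ varies and its slope. The right side of \eqref{eqn:main} equals $N^\eps L_k(t)h_k$, and $L_k(t)h_k\gtrsim N^{-2}$.

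Let $\hat k:=\min\{k,N+1-k\}$. Since $\rho_k\asymp(\hat k/N)^{1/3}$, we have
\[
N^{-1}\lesssim\tau_k\lesssim N^{-1/3}\lesssim\rho_k,\qquad h_k\lesssim N^{-2/3}\lesssim\rho_k^2 .
\]
In particular,
\begin{equation}\label{eqn:dmicro}
d_k(\sigma)\lesssim\varphi^6h_k\qquad\text{if }\sigma\lesssim\varphi^3\tau_k .
\end{equation}
We also have $|\rho(y)^2-\rho(y')^2|\le4|y-y'|$, and therefore
\begin{equation}\label{eqn:far}
|\gamma_j-\gamma_k|\gtrsim\rho_k^2\qquad\text{if }\rho_j<\rho_k/2 .
\end{equation}
Partition $[-2,2]$ into intervals $I_j\ni\gamma_j$ of semicircle mass $1/N$. Then $|I_j|\asymp|\gamma_j-\gamma_{j\pm1}|\asymp h_j$, and $\rho\lesssim\rho_j$ on $I_j$.

\subsection{Interpolating DBM and rigidity}

Equation \eqref{eqn:dbm} has a unique strong solution, which almost surely has no collisions at positive times \cite[Section 4.3.1]{AGZ}. (The linear drift is removed by a deterministic change of scale and time.) The drift is the gradient of a concave function, so the Euclidean distance between two coupled solutions is nonincreasing. Subtracting $iN^{-10}$ from both $\lambda_i(0)$ and $\mu_i(0)$ thus moves the solutions by at most $N^{-8}$, and it leaves $\bu$ unchanged. We may therefore assume that the initial data are strictly ordered.

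For $\nu\in[0,1]$, let $x^{(\nu)}$ be the solution started from $\nu\lambda(0)+(1-\nu)\mu(0)$. By the same contraction, it can be chosen Lipschitz in $\nu$. For fixed $\nu$ there are almost surely no collisions on $[0,1]$. After subtraction of the Brownian motions, \eqref{eqn:dbm} is then an ordinary differential equation that is smooth in space near the trajectory. Hence $\fu(t):=\e^{t/2}\partial_\nu x^{(\nu)}(t)$ exists, is $C^1$ in time, and solves
\begin{equation}\label{eqn:parabolic}
\partial_t\fu_i=(\sB\fu)_i:=\sum_{j\ne i}c_{ij}(\fu_j-\fu_i),\qquad c_{ij}:=\frac1{N(x_i-x_j)^2},\qquad \fu(0)=\lambda(0)-\mu(0).
\end{equation}
Here and below $\nu$ is fixed, $x=x^{(\nu)}$, and all estimates are uniform in $\nu$. As $c_{ij}\ge0$, equation \eqref{eqn:parabolic} preserves order.

\begin{lem}[Rigidity]\label{lem:rig}
With overwhelming probability,
\begin{equation}\label{eqn:rig}
|x_j(r)-\gamma_j|\le\varphi h_j\quad\text{and}\quad|\fu_j(0)|\le\varphi h_j\qquad\text{for all }j\text{ and }r\in[0,1].
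\end{equation}
\end{lem}

Statements of this kind appear in \cite[Lemma 2.3]{Bourgade} and in \cite{CL}. Appendix \ref{sec:rig} derives the lemma from the rigidity theorem of \cite{EYY}. \emph{All pathwise estimates below are made on the event \eqref{eqn:rig}.}

Let $s_r(z):=\frac1N\sum_j(x_j(r)-z)^{-1}$. The semicircle mass between $x_j$ and $\gamma_j$ is at most $C\varphi h_j(\rho_j^2+\varphi h_j)^{1/2}\lesssim\varphi^2/N$. So the empirical and semicircle distribution functions differ by $\OO(\varphi^2/N)$, and integration by parts gives
\begin{equation}\label{eqn:ll}
|s_r(z)-\msc(z)|\lesssim\frac{\varphi^2}{N\Im z}\qquad\text{whenever }\Im z>0 .
\end{equation}

\subsection{Properties of characteristics}

Write $\gamma_k=2\cos\theta$ with $\theta\in(0,\pi)$. Then $\gamma_k^\sigma=2\cosh(\sigma/2+\ii\theta)$ and $\msc(\gamma_k^\sigma)=-\e^{-\sigma/2-\ii\theta}$. For $z=\gamma_k^\sigma$ with $0<\sigma\le2$, it follows that
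\begin{equation}\label{eqn:charfacts}
\partial_\sigma z=\msc(z)+\frac z2,\qquad \Im z\asymp\sigma\rho_k,\qquad \int\frac{\rhosc(y)\,\dd y}{|y-z|^2}=\frac{\Im\msc(z)}{\Im z}=\frac1{\e^\sigma-1}.
\end{equation}
With $\chi=\cosh(\sigma/2)$, expanding the square gives
\[
|\gamma_j-\gamma_k^\sigma|^2=\chi(\gamma_j-\gamma_k)^2+(\chi-1)(\rho_j^2+\rho_k^2)+4(\chi-1)^2 .
\]
Consequently,
\begin{equation}\label{eqn:dist}
|\gamma_j-\gamma_k^\sigma|=|\gamma_k-\gamma_j^\sigma|\ge|\gamma_j-\gamma_k|,\qquad |\gamma_j-\gamma_k^\sigma|\asymp|\gamma_j-\gamma_k|+d_k(\sigma).
\end{equation}
For the upper bound in the last relation, use the case $j=k$ and the triangle inequality.

\begin{lem}\label{lem:sums}
Let $z=\gamma_k^\sigma$ with $\varphi^3\tau_k\le\sigma\le2$. At all times $r\in[0,1]$ and for all $j$,
\begin{equation}\label{eqn:replace}
h_j\lesssim\varphi^{-2}|\gamma_j-z|,\qquad |x_j-z|=\big(1+\OO(\varphi^{-1})\big)|\gamma_j-z| .
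\end{equation}
Moreover,
\begin{equation}\label{eqn:sums}
\frac1N\sum_j\frac1{|x_j-z|^2}\asymp\frac1\sigma,\qquad \sum_j\frac{h_j}{|x_j-z|^2}\lesssim\frac1{d_k(\sigma)},\qquad \sum_j\frac{h_j^2}{|x_j-z|^2}\lesssim L_k(\sigma),
\end{equation}
and
\begin{equation}\label{eqn:Delta}
|s_r(z)-\msc(z)|\lesssim\frac{\varphi}{Nd_k(\sigma)} .
\end{equation}
\end{lem}

\begin{proof}
If $\rho_j\ge\rho_k/2$, then $|\gamma_j-z|\gtrsim\sigma\rho_k\gtrsim\varphi^3h_j$. Otherwise, \eqref{eqn:far} and \eqref{eqn:dist} give
\[
|\gamma_j-z|\gtrsim\rho_k^2+\sigma^2\ge(\sigma\rho_k^2)^{2/3}\ge\varphi^2N^{-2/3}\gtrsim\varphi^2h_j .
\]
This proves \eqref{eqn:replace}, and it shows that $|x_j-z|\asymp|y-z|$ for $y\in I_j$. The first estimate in \eqref{eqn:sums} now follows from \eqref{eqn:charfacts}. The third sum is at most a constant times
\[
\frac1N\int_{-2}^2\frac{\dd y}{\rho(y)|y-z|^2}=\frac{1}{N\Im z}\Im\frac{-\pi}{\sqrt{z^2-4}}=\frac{\pi\coth(\sigma/2)}{N(\rho_k^2+4\sinh^2(\sigma/2))}\asymp L_k(\sigma).
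\]
The second estimate follows from the other two by Cauchy--Schwarz. Finally,
\[
|s_r(z)-\msc(z)|\le\sum_j\int_{I_j}\frac{|x_j-y|\,\rhosc(y)\,\dd y}{|x_j-z||y-z|}\lesssim\frac\varphi N\sum_j\frac{h_j}{|x_j-z|^2},
\]
which gives \eqref{eqn:Delta}.
\end{proof}

\subsection{The stochastic advection equation}

For a process $w(r)\in\mathbb R^N$, define
\begin{equation}\label{eqn:f}
f^w_r(z):=\frac{\e^{-r/2}}N\sum_j\frac{w_j(r)}{x_j(r)-z}.
\end{equation}
Primes denote derivatives in $z$, and dots denote derivatives in $r$. For a complex local martingale $M$, we write $\langle M\rangle$ for the sum of the quadratic variations of its real and imaginary parts. The following is a form of \cite[Lemma 2.1]{Bourgade}.

\begin{lem}\label{lem:ito}
Let $w$ be adapted and solve $\dot w_j=(\sB w)_j-b$, where $b(r)$ is continuous and does not depend on $j$. Let $z(r)$ be an adapted $C^1$ path in the upper half plane. Then $f=f_r^w(z(r))$ satisfies
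\begin{equation}\label{eqn:ito}
\dd f=\Big[\Big(s_r(z)+\frac z2+\dot z\Big)f'+\frac{2-\beta}{2\beta N}f''-\e^{-r/2}b\,s_r(z)\Big]\dd r+\dd M,
\end{equation}
where $M$ is a continuous local martingale with $\dd\langle M\rangle\le 2N^{-3}\sum_jw_j^2|x_j-z|^{-4}\,\dd r$.
\end{lem}

\begin{proof}
Let $g_j=(x_j-z)^{-1}$, and apply It\^o's formula to $\sum_jw_jg_j$. By symmetry, $\sum_j(\sB w)_jg_j=\sum_jw_j(\sB g)_j$. Adding to $(\sB g)_j$ the contribution of the repulsion to the drift of $g_j$, we get
\[
\frac1N\sum_{i\ne j}\frac{g_i-g_j+g_j^2(x_i-x_j)}{(x_i-x_j)^2}=\frac1N\sum_{i\ne j}g_j^2g_i=g_j^2s_r(z)-\frac{g_j^3}N .
\]
The rest of $\dd g_j$ is
\[
\Big[\frac{g_j}2+\Big(\frac z2+\dot z\Big)g_j^2+\frac{2g_j^3}{\beta N}\Big]\dd r-\sqrt{\frac2{\beta N}}\,g_j^2\,\dd B_j .
\]
The term $g_j/2$ cancels against the derivative of $\e^{-r/2}$. Summing over $j$ gives the claim.
\end{proof}

Along the reversed characteristic $z(r)=\gamma_k^{t-r}$, the coefficient of $f'$ is $s_r(z)-\msc(z)$, by \eqref{eqn:charfacts}. We bound martingale terms by the exponential inequality: if $M$ is a continuous local martingale started from $0$ and $V>0$ is deterministic, then
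\begin{equation}\label{eqn:mart}
\pp\big[\exists r:\ \langle M\rangle_r\le V\ \text{and}\ |M_r|>\varphi\sqrt V\big]\le4\e^{-\varphi^2/4}.
\end{equation}
This follows by writing the real and imaginary parts of $M$ as time-changed Brownian motions. The bound on $\langle M\rangle_r$ is part of the event in \eqref{eqn:mart}, so it may be checked pathwise and no stopping times are needed. We apply \eqref{eqn:mart} to polynomially many martingales in total.

\section{Properties of the homogenized function}

By \eqref{eqn:bu} and \eqref{eqn:charfacts},
\[
\bu_k(t)=\sum_iP_{ki}(t)\fu_i(0),\qquad P_{ki}(t):=\frac{\e^t-1}{N|\gamma_i-\gamma_k^t|^2}.
\]

\begin{lem}\label{lem:bu}
For $0<t\le2$ and $n=0,1,2$,
\begin{equation}\label{eqn:butime}
t^n|\partial_t^n\bu_k(t)|\lesssim\varphi L_k(t)\big(d_k(t)+h_k\big).
\end{equation}
If in addition $t\ge\tau_k$, then $h_k\le d_k(t)$, and for all $j$,
\begin{equation}\label{eqn:bulip}
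|\bu_j(t)-\bu_k(t)|\lesssim\varphi L_k(t)|\gamma_j-\gamma_k| .
\end{equation}
\end{lem}

\begin{proof}
We drop the argument $t$. For $i\ne k$ and $y\in I_i$, we have $|y-\gamma_k|\lesssim|\gamma_i-\gamma_k|$. Using \eqref{eqn:dist} and separating the term $i=k$, we find
\begin{equation}\label{eqn:Psum}
\sum_iP_{ki}|\fu_i(0)|\lesssim\frac{\varphi t}N\Big(\int_{\mathbb R}\frac{\dd y}{(|y-\gamma_k|+d_k)^2}+\frac{h_k}{d_k^2}\Big)\lesssim\varphi L_k(d_k+h_k).
\end{equation}
For $n=1,2$, \eqref{eqn:char} gives $t^n|\partial_t^n\gamma_k^t|\lesssim d_k\lesssim|\gamma_i-\gamma_k^t|$. Hence $t^n|\partial_t^nP_{ki}|\lesssim P_{ki}$, and \eqref{eqn:butime} follows.

Now let $t\ge\tau_k$, so that $d_k\ge\tau_k\rho_k=h_k$. By the symmetry in \eqref{eqn:dist}, the distances $|\gamma_i-\gamma_j^t|$ and $|\gamma_i-\gamma_k^t|$ differ by at most $|\gamma_j-\gamma_k|$. If $|\gamma_j-\gamma_k|\le cd_k$ with $c$ small, then $|P_{ji}-P_{ki}|\lesssim P_{ki}|\gamma_j-\gamma_k|/d_k$, and \eqref{eqn:Psum} gives \eqref{eqn:bulip}.

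If $|\gamma_j-\gamma_k|>cd_k$, we bound $\bu_j$ and $\bu_k$ separately by \eqref{eqn:butime}. It suffices to check that
\[
L_j(d_j+h_j)=\frac1{N(t+\rho_j)}+\frac1{N^2t\rho_j(t+\rho_j)^2}\lesssim L_k\big(d_k+|\gamma_j-\gamma_k|\big).
\]
When $\rho_j\ge\rho_k/2$, the left side is at most $8L_k(d_k+h_k)\le16L_kd_k$. Otherwise we bound it by $C/(Nt)=CL_k(t+\rho_k)^2$ and use \eqref{eqn:far}.
\end{proof}

\section{Homogenization by a barrier argument}

Define
\[
K:=\varphi^{30},\qquad \tilde\rho_k:=\Big(\rho_k^3+\frac KN\Big)^{1/3},\qquad A_k(t):=\frac{K^5}{N^2t\tilde\rho_k(t+\tilde\rho_k)^2}.
\]

\begin{thm}\label{thm:barrier}
With overwhelming probability, $|\fu_k(t)-\bu_k(t)|<A_k(t)$ for all $k$ and $t\in(0,1]$.
\end{thm}

Since $\rho_k^3\le\tilde\rho_k^3\lesssim K\rho_k^3$, the barrier satisfies
\begin{equation}\label{eqn:Asize}
K^4L_k(t)h_k\lesssim A_k(t)\le K^5L_k(t)h_k .
\end{equation}
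It also varies slowly: for all $j,k$ and $r\le t$,
\begin{equation}\label{eqn:Aslow}
A_j(t)\le A_k(t)\Big(1+\frac{6|\gamma_j-\gamma_k|}{Kh_k}\Big),\qquad A_k(t)\le A_k(r)\le\frac{t^3}{r^3}A_k(t).
\end{equation}
Only the first inequality needs comment, and only when $\rho_j<\rho_k$. In that case
\[
\frac{A_j}{A_k}\le\frac{\tilde\rho_k^3}{\tilde\rho_j^3}\le1+\frac NK(\rho_k^3-\rho_j^3)\le1+\frac{3N\rho_k}{2K}(\rho_k^2-\rho_j^2)\le1+\frac{6|\gamma_j-\gamma_k|}{Kh_k}.
\]

The proof of Theorem \ref{thm:barrier} uses three consequences of Lemma \ref{lem:ito}. The first is a weak form of \cite[(2.18)]{Bourgade}, and it is proved in Section \ref{sec:apriori}.

\begin{lem}[A priori bound]\label{lem:apriori}
With overwhelming probability, $|\fu_k(r)|\lesssim\varphi^{10}h_k$ for all $k$ and $r\in[0,1]$.
\end{lem}

The second controls the singular coefficients. It is proved in Section \ref{sec:cluster}.

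\begin{lem}[Clusters]\label{lem:cluster}
With overwhelming probability, for every $k$ and every interval $\W\subset[0,1]$ of length $\varphi^{-10}\tau_k$, there is a set of indices $J\ni k$ such that
\begin{equation}\label{eqn:cluster}
|x_i(r)-\gamma_k|\le2\varphi h_k,\qquad \sum_{j\notin J}c_{ij}(r)\le\frac{2\varphi^4}{\tau_k}\qquad\text{for all }i\in J,\ r\in\W .
\end{equation}
\end{lem}

The third is the estimate for local averages, proved in Section \ref{sec:flow}. Given $k$ and $t$, put
\begin{equation}\label{eqn:zvq}
z(r):=\gamma_k^{t-r},\qquad v_j(r):=\fu_j(r)-\bu_k(r),\qquad q_j(r):=\frac1{N|x_j(r)-z(r)|^2}.
\end{equation}

\begin{prop}[Local averages]\label{prop:flow}
Fix $k$, $t\in\T$ and a deterministic $\Theta\ge\varphi^9L_k(t)$. With overwhelming probability, the following holds for every $T\in[t/2,1]$ with $t-T\ge\varphi^3\tau_k$. If
\begin{equation}\label{eqn:hyp}
|v_j(r)|\le\Theta|x_j(r)-z(r)|\qquad\text{for all }j\text{ and }r\in[t/2,T],
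\end{equation}
then for all $r\in[t/2,T]$,
\begin{equation}\label{eqn:flow}
\Big|\sum_jq_j(r)v_j(r)-\partial_r\bu_k(r)\Big|\lesssim\frac{\varphi^2\Theta h_k+\varphi L_k(t)d_k(t-r)}{t-r}.
\end{equation}
\end{prop}

\subsection{Proof of Theorem \ref{thm:barrier}}

We work on the event where Lemmas \ref{lem:rig}, \ref{lem:apriori} and \ref{lem:cluster} hold, and where Proposition \ref{prop:flow} holds for all $k$ and $t\in\T$ with
\[
\Theta=\frac{C_0A_k(t)}{\varphi^3h_k}.
\]
Here $C_0$ is a large absolute constant, and \eqref{eqn:Asize} shows that $\Theta\ge\varphi^9L_k(t)$. The rest of the argument is deterministic.

\medskip
\noindent{\bf Step 1: the first contact.} If $t\le K\tau_k$, then $t+\rho_k\lesssim K\rho_k$, and so $L_k(t)\gtrsim K^{-3}$. For these times, Lemma \ref{lem:apriori}, \eqref{eqn:butime}, the bound $L_kd_k\le h_k$ and \eqref{eqn:Asize} give
\[
|\fu_k(t)|+|\bu_k(t)|\lesssim\varphi^{10}h_k+\varphi L_k(t)h_k\lesssim\varphi^{10}K^{-1}A_k(t).
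\]
Suppose that the conclusion of the theorem fails. By continuity, there are a first time $T\le1$ and an index $k$ such that
\[
|\fu_k(T)-\bu_k(T)|=A_k(T)=:A,
\]
and necessarily $T>K\tau_k$. We assume that $\fu_k(T)-\bu_k(T)=A$. In the other case, replace $(\fu,\bu)$ by $(-\fu,-\bu)$.

Write $h=h_k$ and $\sigma:=\varphi^3\tau_k$. Choose $t\in\T$ with $\sigma\le t-T\le2\sigma$, and use the notation \eqref{eqn:zvq}. Let
\[
\W:=[T-\varphi^{-13}\sigma,\,T]\subset[t/2,T],
\]
and let $J$ be the cluster that Lemma \ref{lem:cluster} provides for $k$ and $\W$.

\medskip
\noindent{\bf Step 2: estimates before the contact.} For $r\in[t/2,T]$ and all $j$, the definition of $T$, together with \eqref{eqn:bulip}, \eqref{eqn:Asize} and \eqref{eqn:Aslow}, gives
\begin{equation}\label{eqn:v0}
|v_j(r)|\le A_j(r)+|\bu_j(r)-\bu_k(r)|\le A_k(r)\Big(1+\frac{7|\gamma_j-\gamma_k|}{Kh}\Big).
\end{equation}
Here $A_k(r)\asymp A_k(t)\asymp A$. By \eqref{eqn:dist} and \eqref{eqn:replace}, we also have $|x_j-z|\gtrsim|\gamma_j-\gamma_k|+\varphi^3h$. Thus \eqref{eqn:hyp} holds if $C_0$ is large enough. On $\W$ we have $t-r\asymp\sigma$, so \eqref{eqn:flow}, \eqref{eqn:dmicro}, \eqref{eqn:Asize} and \eqref{eqn:sums} yield
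\begin{equation}\label{eqn:avg}
\Big|\sum_jq_jv_j-\partial_r\bu_k\Big|\lesssim\frac A{\varphi\sigma},\qquad \sum_jq_j\asymp\frac1\sigma .
\end{equation}
Since $T>K\tau_k$, we have $A_k(r)\le(1+C/K)A$ on $\W$. There \eqref{eqn:v0} implies
\begin{equation}\label{eqn:v1}
|v_j|\le A+\frac{CA}{Kh}|x_j-z|\qquad\text{for all }j .
\end{equation}
For indices in the cluster, \eqref{eqn:cluster}, \eqref{eqn:dist}, \eqref{eqn:dmicro} and \eqref{eqn:v1} show that on $\W$,
\begin{equation}\label{eqn:vJ}
|x_i-z|\lesssim\varphi^6h,\qquad |v_i|\le(1+C\varphi^{-24})A\qquad\text{for }i\in J .
\end{equation}

\medskip
\noindent{\bf Step 3: a maximum over the cluster.} Let $(i,r)$ maximize
\[
v_i(r)-\frac A{\varphi\sigma}(T-r)
\]
over $J\times\W$. The value at $(k,T)$ is $A$. At the left endpoint of $\W$, all values are at most $(1+C\varphi^{-24}-\varphi^{-14})A<A$, so $r$ is not that endpoint. Therefore, at time $r$,
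\begin{equation}\label{eqn:max}
A\le v_i\le2A,\qquad v_j\le v_i\ \text{ for }j\in J,\qquad \partial_rv_i\ge-\frac A{\varphi\sigma}.
\end{equation}

\medskip
\noindent{\bf Step 4: the equation at the maximum.} By \eqref{eqn:parabolic},
\begin{equation}\label{eqn:split}
\partial_rv_i=-v_i\sum_jq_j+\Big(\sum_jq_jv_j-\partial_r\bu_k\Big)+\sum_{j\ne i}(c_{ij}-q_j)(v_j-v_i).
\end{equation}
The first two terms are controlled by \eqref{eqn:avg}. For the last one we use
\begin{equation}\label{eqn:cq}
c_{ij}\ge(1-C\varphi^{-1})q_j,\qquad |c_{ij}-q_j|\,|x_j-z|\le2|x_i-z|(c_{ij}+q_j).
\end{equation}
The first inequality holds because, by \eqref{eqn:cluster}, \eqref{eqn:dist} and \eqref{eqn:replace},
\[
|x_j-x_i|\le\varphi h_j+|\gamma_j-\gamma_k|+2\varphi h\le(1+C\varphi^{-1})|x_j-z| .
\]
The second follows from $|a^{-2}-b^{-2}|\,b\le2|a-b|(a^{-2}+b^{-2})$, with $a=|x_j-x_i|$ and $b=|x_j-z|$.

Let $\tilde v_j$ be the point of $[-2A,v_i]$ closest to $v_j$. By \eqref{eqn:v1}, \eqref{eqn:vJ} and \eqref{eqn:max},
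\[
-4A\le\tilde v_j-v_i\le0,\qquad |v_j-\tilde v_j|\le\frac{CA}{Kh}|x_j-z|,\qquad \tilde v_j=v_j\ \text{ for }j\in J .
\]
Apply the first inequality of \eqref{eqn:cq} to the part $\tilde v_j-v_i$, and the second to the part $v_j-\tilde v_j$. This gives
\[
\sum_{j\ne i}(c_{ij}-q_j)(v_j-v_i)\le\frac{CA}\varphi\sum_jq_j+\frac{C\varphi^6A}K\sum_{j\notin J}(c_{ij}+q_j)\le\frac{CA}{\varphi\sigma},
\]
because the sum over $j\notin J$ is $\OO(\varphi^7/\sigma)$ by \eqref{eqn:cluster} and \eqref{eqn:avg}. Returning to \eqref{eqn:split}, we obtain
\[
\partial_rv_i\le-\frac{cA}\sigma+\frac{CA}{\varphi\sigma}.
\]
For large $N$ this contradicts \eqref{eqn:max}. \qed

\subsection{Proof of Theorem \ref{thm:main}}

We restore the parameter $\nu$. Since $\bu$ does not depend on it,
\[
\lambda_k(t)-\mu_k(t)-\e^{-t/2}\bu_k(t)=\e^{-t/2}\int_0^1\big(\fu_k^{(\nu)}(t)-\bu_k(t)\big)\dd\nu .
\]
Let $E\subset[0,1]$ be the random set of $\nu$ for which the conclusion of Theorem \ref{thm:barrier} fails. By Fubini's theorem and Markov's inequality, $E$ has measure at most $N^{-2}$ with overwhelming probability. Outside $E$, the integrand is bounded in absolute value by $K^5L_k(t)h_k$. Almost everywhere on $E$ it is $\OO(N^2L_k(t)h_k)$, by \eqref{eqn:butime} and the bound $\|\fu^{(\nu)}(t)\|_\infty\le\|\fu(0)\|_\infty\le1$. These two bounds use only the estimate on $\fu(0)$ in \eqref{eqn:rig}, which does not involve $\nu$.

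The integral is therefore bounded by $2K^5L_k(t)h_k=2N^{3\eps/4}L_k(t)h_k$, simultaneously for all $k$ and $t$. This implies \eqref{eqn:main}. \qed

\section{Short range interactions}\label{sec:cluster}

In this section we prove Lemma \ref{lem:cluster}. Write $h=h_k$ and $\tau=\tau_k$. By a union bound, it suffices to construct $J$ for a fixed $k$ and a fixed interval
\[
\W_0=[r_0,\,r_0+2\varphi^{-10}\tau]\cap[0,1],\qquad r_0\in\varphi^{-10}\tau\,\mathbb Z\cap[0,1].
\]
If $|z-\gamma_k|\le3\varphi h$, then $|\msc(z)+z/2|=\frac12|z^2-4|^{1/2}\lesssim\varphi\rho_k$. For such $z$ in the upper half plane, \eqref{eqn:ll} gives
\begin{equation}\label{eqn:crude}
\Im s_r(z)\le\Big|s_r(z)+\frac z2\Big|\lesssim\frac{\varphi^2}{N\Im z}.
\end{equation}
Set $\eta:=\varphi^{-2}h$. We detect gaps with the function
\[
Y_r(y):=N\eta\Im s_r(y+\ii\eta)=\sum_j\frac{\eta^2}{(x_j(r)-y)^2+\eta^2}.
\]

\medskip
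\noindent{\bf Finding two gaps.} The average of $Y_{r_0}$ against the Cauchy law of center $\gamma_k$ and scale $\varphi h$ equals $N\eta\Im s_{r_0}(\gamma_k+\ii\varphi h+\ii\eta)$. By \eqref{eqn:crude}, this is $\OO(\varphi^{-1})$. The Cauchy law gives mass at least $c$ to each of the intervals $\gamma_k\pm[\varphi h,2\varphi h]$. Let $y_\pm$ be the leftmost minimizers of $Y_{r_0}$ on these intervals. They are determined at time $r_0$, and $Y_{r_0}(y_\pm)\lesssim\varphi^{-1}$.

\medskip
\noindent{\bf The gaps stay open.} Apply Lemma \ref{lem:ito} from time $r_0$, with $w_j\equiv1$, $b=0$ and the constant path $z=y_\pm+\ii\eta$. Then $f=\e^{-r/2}s_r(z)$. By \eqref{eqn:crude},
\[
Q:=\frac1N\sum_j\frac1{|x_j-z|^2}=\frac{\Im s_r(z)}\eta\lesssim\frac{\varphi^2}{N\eta^2}=\frac{\varphi^6}\tau .
\]
We have $|f'|\le Q$ and $|f''|\le2Q/\eta$. So $N\eta f$ has drift $\OO(\varphi^2Q)$, and its quadratic variation grows at rate at most $2Q$. Over $\W_0$, the drift contributes $\OO(\varphi^{-2})$ and the quadratic variation is $\OO(\varphi^{-4})$. By \eqref{eqn:mart}, with overwhelming probability,
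\[
Y_r(y_\pm)\le C\varphi^{-1}\le\tfrac12\qquad\text{for all }r\in\W_0 .
\]
It follows that no particle comes closer than $\eta$ to $y_\pm$ during $\W_0$, and hence that
\begin{equation}\label{eqn:wall}
\frac1N\sum_j\frac1{(x_j(r)-y_\pm)^2}\le\frac{2Y_r(y_\pm)}{N\eta^2}\le\frac{\varphi^4}\tau .
\end{equation}

\medskip
\noindent{\bf The cluster.} By continuity, the set $J:=\{i:y_-<x_i(r)<y_+\}$ does not depend on $r\in\W_0$. It contains $k$ by \eqref{eqn:rig}, and it satisfies the first bound in \eqref{eqn:cluster}. If $i\in J$ and $j\notin J$, then $y_+$ or $y_-$ lies between $x_i$ and $x_j$. The second bound in \eqref{eqn:cluster} therefore follows from \eqref{eqn:wall}. \qed

\section{Flow lemmas}

Fix $k$ and $t\in\T$. Throughout this section $0\le r\le\min\{1,t-\varphi^3\tau_k\}$, and
\[
\sigma:=t-r,\qquad z=z(r):=\gamma_k^\sigma,\qquad \eta:=\Im z\asymp\sigma\rho_k,\qquad \Delta:=s_r(z)-\msc(z).
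\]
Lemma \ref{lem:sums} applies on this range of $r$. In particular, $|\Delta|\lesssim\varphi/(N\eta)$. We also have
\begin{equation}\label{eqn:small}
\int\frac{\dd r}{N\eta^2}\lesssim\tau_k\int_{\varphi^3\tau_k}^\infty\frac{\dd\sigma}{\sigma^2}=\varphi^{-3}.
\end{equation}

\subsection{Proof of Lemma \ref{lem:apriori}}\label{sec:apriori}

Let $w$ solve $\dot w=\sB w$ with $w_j(0)=h_j$. Order preservation gives $w_j>0$ and $|\fu_j|\le\varphi w_j$. Let $f=f_r^w(z)$ and $Z_r:=\Im f>0$. By positivity, the terms in Lemma \ref{lem:ito} satisfy
\[
|f'|\le\frac Z\eta,\qquad |f''|\le\frac{2Z}{\eta^2},\qquad \dd\langle M\rangle\le\frac{2Z^2}{N\eta^2}\,\dd r .
\]
So $\log Z$ has drift $\OO(\varphi/(N\eta^2))$, and its quadratic variation grows at rate $\OO(1/(N\eta^2))$. By \eqref{eqn:small} and \eqref{eqn:mart}, with overwhelming probability $Z_r\le2Z_0$ for all $k$, $t$ and $r$ as above. By \eqref{eqn:sums}, $Z_0\lesssim1/N$.

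Given $r\in[0,1]$, choose $t\in\T$ with $\varphi^3\tau_k\le t-r\le2\varphi^3\tau_k$. Keeping only the $k$th term of $Z_r$, and using \eqref{eqn:dist}, \eqref{eqn:replace} and \eqref{eqn:dmicro}, we get
\[
w_k(r)\lesssim\frac{N|x_k-z|^2}\eta Z_r\lesssim\frac{(\varphi^6h_k)^2}{\varphi^3h_k}=\varphi^9h_k .
\]
This proves the lemma. \qed

\subsection{Proof of Proposition \ref{prop:flow}}\label{sec:flow}

Write $a(r):=\bu_k(r)$, $L:=L_k(t)$ and $d:=d_k(t)$. The conditions on $T$ imply $t/2\ge\varphi^3\tau_k$. Hence \eqref{eqn:butime} gives $|\partial_r^na|\lesssim\varphi Ld/t^n$ on $[t/2,t]$, for $n=0,1,2$. By Taylor's theorem, for $r\in[t/2,T]$,
\[
\Big|\frac{a(t)-a(r)}{\e^\sigma-1}-\dot a(r)\Big|\lesssim\frac{\sigma\varphi Ld}{t^2}\le\varphi L(\sigma+\rho_k).
\]
Note that $\e^{-r/2}\msc(z)=\msc(\gamma_k^t)$ does not depend on $r$. We study the quantity
\begin{equation}\label{eqn:X}
X_r:=\Im f^v_r(z)-\big(a(t)-a(r)\big)\Im\msc(\gamma_k^t)=\e^{-r/2}\eta\Big(\sum_jq_jv_j-\frac{a(t)-a(r)}{\e^\sigma-1}\Big),
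\end{equation}
where the second equality comes from \eqref{eqn:charfacts}. The last two displays give
\begin{equation}\label{eqn:Xcontrols}
\Big|\sum_jq_jv_j-\dot a\Big|\lesssim\frac{|X_r|}\eta+\varphi L(\sigma+\rho_k).
\end{equation}
Since $1/(N\eta)\asymp h_k/\sigma$, the estimate \eqref{eqn:flow} will follow from
\begin{equation}\label{eqn:goal}
X^*:=\sup_{r\in[t/2,T]}|X_r|\lesssim\frac{\varphi^2\Theta}N .
\end{equation}

\medskip
\noindent{\bf The interval $[0,t/2]$.} Here $d_k(\sigma)\asymp d$ and $|x_j-z|\gtrsim d$. Apply Lemma \ref{lem:ito} to $f=f^\fu_r(z)$, with $b=0$. By Lemmas \ref{lem:apriori} and \ref{lem:sums},
\[
|\Delta f'|+\frac{|f''|}N\lesssim\frac{\varphi^{11}}{N^2d^2}=\frac{\varphi^{11}L}{Nt},\qquad \frac{\dd\langle M\rangle}{\dd r}\lesssim\frac{\varphi^{20}L}{N^3d^2}=\frac{\varphi^{20}L^2}{N^2t}.
\]
By \eqref{eqn:mart}, with overwhelming probability $f$ changes by $\OO(\varphi^{11}L/N)$ over this interval. At time $0$, the definition \eqref{eqn:bu}, rigidity and Lemma \ref{lem:sums} give
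\[
\big|\Im f_0^\fu(\gamma_k^t)-a(t)\Im\msc(\gamma_k^t)\big|\le\frac1N\sum_j\frac{|\fu_j(0)|\,|x_j(0)-\gamma_j|}{|x_j(0)-\gamma_k^t|\,|\gamma_j-\gamma_k^t|}\lesssim\frac{\varphi^2L}N .
\]
Since $f^v_r=f_r^\fu-\e^{-r/2}a(r)s_r$, we can write
\[
X_r=\Im f_r^\fu(z)-a(t)\Im\msc(\gamma_k^t)-\e^{-r/2}a(r)\Im\Delta .
\]
At $r=t/2$ we have $|a\Delta|\lesssim\varphi^2L/N$, by \eqref{eqn:Delta}. Therefore
\begin{equation}\label{eqn:half}
|X_{t/2}|\lesssim\frac{\varphi^{11}L}N\le\frac{\varphi^2\Theta}N .
\end{equation}

\medskip
\noindent{\bf The interval $[t/2,T]$.} Now apply Lemma \ref{lem:ito} to $f=f_r^v(z)$, with $b=\dot a$. The term $-\e^{-r/2}\dot a\,s_r(z)$ in \eqref{eqn:ito} combines with the derivative of the second term in the definition of $X$, and we get
\begin{equation}\label{eqn:dX}
\dd X=\Im\Big[\e^{-r/2}\Delta\Big(\frac1N\sum_j\frac{v_j}{(x_j-z)^2}-\dot a\Big)+\frac{2-\beta}{2\beta N}f''\Big]\dd r+\Im\dd M .
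\end{equation}
For real $x$, we have $\big|(x-z)^{-2}-|x-z|^{-2}\big|=2\eta|x-z|^{-3}$. So \eqref{eqn:hyp} and \eqref{eqn:sums} give
\[
\Big|\frac1N\sum_j\frac{v_j}{(x_j-z)^2}-\sum_jq_jv_j\Big|\le2\eta\Theta\sum_jq_j\lesssim\Theta\rho_k .
\]
Together with \eqref{eqn:Xcontrols}, this shows that the factor multiplying $\Delta$ in \eqref{eqn:dX} is controlled by $X$ itself: it is $\OO\big(|X|/\eta+\Theta(\sigma+\rho_k)\big)$. The bounds \eqref{eqn:hyp} and \eqref{eqn:sums} also give
\[
|f''|\lesssim\frac\Theta\sigma,\qquad \frac{\dd\langle M\rangle}{\dd r}\lesssim\frac{\Theta^2}{N^2\sigma}.
\]
By \eqref{eqn:Delta}, the drift in \eqref{eqn:dX} is therefore bounded by a constant times
\[
\frac{\varphi|X|}{N\eta^2}+\frac{\varphi\Theta}{N\sigma}.
\]
We integrate from $t/2$, using \eqref{eqn:small}, \eqref{eqn:half} and $\int\dd r/\sigma\lesssim\log N$. For the martingale we use \eqref{eqn:mart} with $V=C\Theta^2N^{-2}\log N$. Neither $M$ nor $V$ depends on $T$, so a single event of overwhelming probability serves for all $T$. On this event,
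\[
X^*\lesssim\frac{\varphi^2\Theta}N+\varphi^{-2}X^*+\frac{\varphi\Theta\log N}N .
\]
Absorbing the middle term proves \eqref{eqn:goal}. \qed

\appendix

\section{Proof of Lemma \ref{lem:rig}}\label{sec:rig}

Let $\psi:=\varphi^{1/4}$. The rigidity theorem of Erd\H{o}s, Yau and Yin \cite[Theorem 2.2]{EYY} implies that the eigenvalues $\xi_1\ge\dots\ge\xi_N$ of a generalized Wigner matrix satisfy
\begin{equation}\label{eqn:eyy}
|\xi_j-\gamma_j|\lesssim\psi h_j\qquad\text{for all }j,
\end{equation}
with overwhelming probability. This includes the GOE and the GUE, after a harmless rescaling by $1+\OO(1/N)$. Thus \eqref{eqn:eyy} holds for $\lambda(0)$, for $\mu(0)$ and for their convex combination $x(0)$. In particular, the bound on $\fu(0)$ holds.

By Dyson's theorem \cite{Dyson}, \cite[Theorem 4.3.2]{AGZ}, the process $x(r)$ has the law of the spectrum of $\e^{-r/2}\diag(x(0))+G_r$. Here $G_r$ is an independent matrix Ornstein--Uhlenbeck process started from $0$, so that $G_r$ is distributed as $\sqrt{1-\e^{-r}}$ times a GOE or GUE matrix. We use this realization of $x$.

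Let $\xi$ be the spectrum of a further independent GOE or GUE matrix. For a permutation $\pi$, let $\xi^\pi(r)$ be the spectrum of $\e^{-r/2}\diag(\xi_{\pi(j)})+G_r$. The law of $G_r$ is invariant under conjugation. Hence, for fixed $\pi$ and $r$, the vector $\xi^\pi(r)$ has the law of $\xi$ and satisfies \eqref{eqn:eyy}. Put $n:=\lceil\psi^2\rceil$.

First take $\pi$ to be the identity. Weyl's inequality gives $|x_j(r)-\xi_j^\pi(r)|\lesssim\psi N^{-2/3}$. It follows that $|x_j(r)-\gamma_j|\lesssim nh_j$ when $\hat j\le2n$.

Next, for $j>n$,
\[
\gamma_{j-n}-\gamma_j\gtrsim\sum_{i=j-n}^jh_i\gtrsim n^{2/3}(h_{j-n}+h_j).
\]
Since $n^{2/3}\ge\psi^{4/3}$, this implies $x_j(0)\le\xi_{j-n}$. Take $\pi(j)=j-n$ modulo $N$. Then $\diag(x_j(0)-\xi_{\pi(j)})$ has at most $n$ positive eigenvalues, and Weyl's inequality gives
\[
x_j(r)\le\xi^\pi_{j-n}(r)\le\gamma_j+Cnh_j\qquad\text{when }\hat j>2n .
\]
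The opposite shift gives the matching lower bound.

For each fixed $r$, we have shown that with overwhelming probability $|x_j(r)-\gamma_j|\lesssim\varphi^{1/2}h_j$ for all $j$. Take a union bound over $r\in N^{-10}\mathbb Z\cap[0,1]$. With overwhelming probability, the matrix moves by at most $N^{-2}$ in norm between consecutive grid times. A last use of Weyl's inequality gives \eqref{eqn:rig}. \qed

\end{document}
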